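\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eah}{\mathcal{H}_{\mathrm{e.a.}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\textbf{Exact zero--one laws for eventually always hitting points of toral translations}}
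\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of points whose first $n$ iterates under a translation of a torus enter the ball of radius $\psi(n)$ for every large $n$. For every irrational rotation of the circle and every non-increasing $\psi$, this set is shown to be co-null or null according as an explicit continued fraction series converges or diverges. This answers a question of Kleinbock, Konstantoulas and Richter, and is the uniform counterpart of the theorems of Kurzweil and of Fuchs and Kim. In higher dimensions, and for any norm, we give necessary and sufficient conditions for all badly approximable translations with arbitrary non-increasing $\psi$, and for almost all translations with regular $\psi$. The first two criteria are instances of one test, which for independent targets is that of Robbins and Siegmund. We prove that this test fails for almost every translation in dimension at least two.
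\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Consider a measure preserving transformation $T$ of a probability space $(X,\mu)$, and a sequence $\cB=\{B_1\supset B_2\supset\cdots\}$ of sets whose measures are positive and tend to zero. As in \cite{KKR}, we call $(X,\mu,T,\cB)$ a \emph{shrinking target system}. Put
\[
\tau_n(x):=\inf\{k\geq1: T^kx\in B_n\},\qquad E_n:=\{x\in X:\tau_n(x)>n\}.
\]
The classical shrinking target problem concerns the points with $\tau_n(x)\leq n$ for infinitely many $n$. For the rotation of the circle by an irrational $\alpha$ and the targets $B_n=(-\psi(n),\psi(n))$, it is completely solved. Kurzweil \cite{Ku} treated badly approximable $\alpha$, and Fuchs and Kim \cite{FK} proved that for any $\alpha$ these points have full measure if and only if
\begin{equation}\label{FK}
\sum_{k}\ \sum_{n=q_k}^{q_{k+1}-1}\min\big\{\|q_k\alpha\|,\ \psi(n)\big\}=\infty .
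\end{equation}
Here $q_k$ are the denominators of the convergents of $\alpha$.

Our subject is the uniform version of the problem. It concerns the \emph{eventually always hitting set}
\[
\eah(\cB):=\{x\in X:\tau_n(x)\leq n\text{ for all large }n\}=X\smallsetminus\limsup E_n ,
\]
so named by Kelmer \cite{Ke}. In an ergodic system this set is either null or co-null; see \cite[Corollary 2.2]{KKR} and \cite{KKP}. When the visits to the targets are independent, the alternative is decided by the Robbins--Siegmund series, as was shown by Klass \cite{Kl} following work of Barndorff-Nielsen \cite{BN}. Sufficient conditions for homogeneous flows appear in \cite{Ke,KY}. Kleinbock, Konstantoulas and Richter \cite{KKR} obtained nearly matching conditions for rapidly mixing systems, and Holland, Kirsebom, Kunde and Persson \cite{HKKP} obtained exact ones for a class of expanding interval maps. All these conditions rest on mixing.

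For translations of a torus, where there is no mixing, the problem is one of uniform inhomogeneous Diophantine approximation. Kleinbock and Wadleigh \cite{KWa} proved a zero--one law in which the translation is random as well as the point. For a fixed rotation and $\psi(n)=n^{-t}$, the Hausdorff dimension of $\eah(\cB)$ was studied by Kim and Liao \cite{KL}. Fixed matrices of any size are considered by Moshchevitin and Neckrasov \cite{MN} and by Kim and Neckrasov \cite{KN}. The following was asked in \cite[Question 7.2]{KKR}:
\begin{quote}
Given an irrational $\alpha$, or at least a badly approximable one, exactly which functions $\psi$ make the eventually always hitting set co-null?
\end{quote}
To our knowledge this has remained open even for the golden ratio. In contrast with \eqref{FK}, the answer can change when $\psi$ is multiplied by a factor tending to $1$, so it cannot come from estimates that lose a constant in $\psi$. We answer the question for every irrational $\alpha$, and then turn to tori of higher dimension.

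\subsection{The main technical result}

Write $t_+=\max\{t,0\}$, and define the \emph{overshoot} of a point $y\in X$ by
\[
\rho(y):=\sup_{n\in\N}\big(\tau_n(y)-n\big)_+\in\{0,1,\dots,\infty\}.
\]
In place of mixing we use a one-sided bound on truncated ergodic sums. Call a measurable function $f\colon X\to[0,\infty)$ \emph{tame} if there is a constant $C$ such that
\begin{equation}\label{tame}
\sum_{s=1}^{J}\min\{f(T^sy),J\}\leq CJ\Big(1+\int\min\{f,J\}\,d\mu\Big)\qquad\text{for all }y\in X,\ J\in\N .
\end{equation}

\begin{Theorem}\label{thm_main}
Let $(X,\mu,T,\cB)$ be an invertible ergodic shrinking target system. If
\begin{equation}\label{RS}
\liminf_{n\to\infty}\mu(E_n)<1\qquad\text{and}\qquad\sum_{n=1}^\infty\mu(B_n\cap E_n)<\infty,
\end{equation}
then $\eah(\cB)$ is co-null. If there is a tame function $f\leq\rho$ with $\int f\,d\mu=\infty$, then $\eah(\cB)$ is null.
\end{Theorem}

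For independent targets one has $\mu(B_n\cap E_n)=\mu(B_n)(1-\mu(B_n))^n$, so we call \eqref{RS} the \emph{Robbins--Siegmund condition}. The first half of the theorem is a form of Barndorff-Nielsen's refinement of the Borel--Cantelli lemma \cite{BN}. The second half turns the uniform problem for $T$ into a classical shrinking target problem for $T^{-1}$, with the nested targets $\{f>i\}$. In applications the work lies in choosing $f$.

In all the results below, $X=\T^m$ with Haar measure $\mu$, and $Tx=x+\alpha$ with $1,\alpha_1,\dots,\alpha_m$ linearly independent over $\Q$. We fix a norm $\|\cdot\|$ on $\R^m$ (the absolute value if $m=1$) and use the same symbol for the distance to $0$ in $\T^m$. The targets are
\[
B_n=\{x\in\T^m:\|x\|<\psi(n)\},
\]
where $\psi\colon\N\to(0,\infty)$ is non-increasing and tends to zero. (If $\psi$ is bounded away from zero, or eventually vanishes, the problem is trivial.) We write $\eah(\alpha,\psi)$ for $\eah(\cB)$.

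\subsection{Rotations of the circle}

Let $m=1$, and let $g_n$ be the length of the longest of the arcs into which $\alpha,2\alpha,\dots,n\alpha$ divide the circle. By the three gap theorem, for $k\geq2$ and $q_k\leq n<q_{k+1}$,
\[
g_n=\|q_{k-1}\alpha\|+\Big(1-\Big\lfloor\frac{n-q_{k-1}}{q_k}\Big\rfloor\Big)\|q_k\alpha\| .
\]

\begin{Theorem}\label{thm_circle}
Let $\alpha$ be any irrational number. Then
\[
\sum_{k=2}^\infty\ \sum_{n=q_k}^{q_{k+1}-1}\min\Big\{\|q_k\alpha\|,\ \big(g_n-2\psi(n)\big)_+\Big\}
\begin{cases}<\infty\\=\infty\end{cases}
\iff\quad
\eah(\alpha,\psi)\text{ is }\begin{cases}\text{co-null}\\\text{null.}\end{cases}
\]
\end{Theorem}

No Diophantine condition is imposed on $\alpha$, and nothing beyond monotonicity is asked of $\psi$. The series is that of Fuchs and Kim, with the radius of the target replaced by the length of the longest uncovered interval. The next statement shows how narrow the transition is.

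\begin{Corollary}\label{cor_quad}
Let $\alpha$ be a quadratic irrational and $\kappa:=\limsup ng_n$. Suppose that $2n\psi(n)=\kappa-\delta(n)$ for large $n$, where $\delta\geq0$ is non-increasing. Then $\eah(\alpha,\psi)$ is co-null if and only if $\sum_n\delta(n)^2/n<\infty$.
\end{Corollary}

For the golden ratio $\kappa=1+2/\sqrt5$ (cf.\ \cite{GL}), and the function defined by $2n\psi(n)=\kappa-(\log n)^{-b}$, $b>0$, gives a co-null set precisely when $b>1/2$.

\subsection{Badly approximable translations}

A vector $\alpha\in\R^m$ is \emph{badly approximable} if $\inf_{q\in\N}q^{1/m}\|q\alpha\|>0$. The proof of Theorem \ref{thm_circle} shows that on the circle the Robbins--Siegmund condition is necessary as well as sufficient. For badly approximable vectors this remains true in every dimension.

\begin{Theorem}\label{thm_ba}
Let $m\geq1$, let the norm be arbitrary, and let $\alpha$ be badly approximable. Then $\eah(\alpha,\psi)$ is co-null if and only if
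\[
\limsup_{n\to\infty}n\psi(n)^m>0\qquad\text{and}\qquad\sum_{n=1}^\infty\mu\Big(B_n\smallsetminus\bigcup_{k=1}^n(B_n-k\alpha)\Big)<\infty .
\]
\end{Theorem}

Each non-zero term of this series is the volume of a ball with boundedly many of its translates removed. The terms can be estimated by means of the \emph{covering radius} $R_n:=\max_x\min_{1\leq k\leq n}\|x+k\alpha\|$.

\begin{Corollary}\label{cor_ba}
Let $\alpha$ be badly approximable. If $\sum_n n^{1/m-1}(R_n-\psi(n))_+<\infty$, then $\eah(\alpha,\psi)$ is co-null. If $\sum_n(R_n-\psi(n))_+^m=\infty$, then it is null.
\end{Corollary}

When $m=1$ the two conditions are complementary, and the criterion is simply $\sum_n(g_n-2\psi(n))_+<\infty$.

\subsection{Typical translations}

Let $m\geq2$, and let $|\cdot|$ be the norm dual to $\|\cdot\|$. Denote by $\cP$ the set of primitive vectors $\xi=(k,l)\in\Z^m\times\Z$ with $k\neq0$ and
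\[
\omega_\xi:=k\cdot\alpha-l>0 .
\]
Call $\psi$ \emph{regular} if, for large $n$, the sequence $n\psi(n)^m$ is non-decreasing and $\log\psi(n)$ is convex. Examples are $cn^{-1/m}(\log n)^b$ with $b\geq0$.

\begin{Theorem}\label{thm_typ}
Let $m\geq2$ and let the norm be arbitrary. For almost every $\alpha$ the following holds for all regular $\psi$ simultaneously: $\eah(\alpha,\psi)$ is co-null if and only if
\begin{equation}\label{slab}
\sum_{\xi=(k,l)\in\cP}\omega_\xi\cdot\#\big\{n\in\N:\ n\omega_\xi+2|k|\psi(n)\leq1\big\}<\infty .
\end{equation}
\end{Theorem}

In the theorem of \cite{KWa} the function $\psi$ is chosen first and the exceptional set of $\alpha$ depends on it. Theorem \ref{thm_typ} allows $\psi$ to be chosen after $\alpha$, as in the question above.

Our last result shows that the hypothesis of Theorem \ref{thm_ba} cannot be dropped.

\begin{Theorem}\label{thm_fail}
Let $m\geq2$ and let $\|\cdot\|$ be the supremum norm. For almost every $\alpha$ there is a non-increasing $\psi$ such that $\eah(\alpha,\psi)$ is co-null and $\sum_n\mu(B_n\cap E_n)=\infty$.
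\end{Theorem}

\begin{Remark}
Thus the circle is the only torus on which \eqref{RS} is the correct test for all translations and all $\psi$. For $m\geq2$ we do not obtain a criterion that covers every pair $(\alpha,\psi)$.
\end{Remark}

\section{Proof of the main technical result}

Throughout this section the system is invertible and ergodic. By the zero--one law \cite[Corollary 2.2]{KKR}, in each half of Theorem \ref{thm_main} it is enough to find a set of positive measure with the required behavior.

\subsection{A sufficient condition for $\mu(\eah(\cB))=1$}

Since $\{\tau_n>n+1\}=T^{-1}(E_n\smallsetminus B_n)$, the set $U_n:=\{\tau_n=n+1\}$ satisfies
\begin{equation}\label{Un}
\mu(U_n)=\mu(E_n)-\mu(E_n\smallsetminus B_n)=\mu(B_n\cap E_n).
\end{equation}

\begin{proof}[Proof of the first half of Theorem \ref{thm_main}]
By \eqref{RS}, \eqref{Un} and the Borel--Cantelli lemma, almost every $x$ satisfies $T^{-1}x\notin U_n$ and $x\notin B_n$ for all large $n$. Fix such an $x$. If $x\in E_{n-1}\smallsetminus E_n$, then $n\leq\tau_{n-1}(x)\leq\tau_n(x)\leq n$. For large $n$ this would give $\tau_n(T^{-1}x)=n+1$, which is excluded. Hence $x$ lies either in finitely many $E_n$ or in all but finitely many. By Fatou's lemma, the points of the second kind have measure at most $\liminf\mu(E_n)<1$. So $\mu(\eah(\cB))>0$.
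\end{proof}

\subsection{A sufficient condition for $\mu(\eah(\cB))=0$}

\begin{Lemma}\label{lem_bc}
Let $f$ be tame and integer-valued, with $\int f\,d\mu=\infty$. Then the set of $x$ such that $f(T^{-i}x)>i$ for infinitely many $i\geq0$ has positive measure.
\end{Lemma}

\begin{proof}
We use the second moment method. Let $Z_N(x)$ be the number of $i\in\{0,\dots,N-1\}$ with $f(T^{-i}x)>i$. Then
\[
L_N:=\int Z_N\,d\mu=\int\min\{f,N\}\,d\mu\to\infty .
\]
For $i<i'$ substitute $y=T^{-i'}x$ and $s=i'-i$. Writing $J(y)=\min\{f(y),N\}$, we get
\begin{align*}
\int\binom{Z_N}{2}\,d\mu
&=\int\#\big\{(i,s): i\geq0,\ s\geq1,\ i+s<J(y),\ i<f(T^sy)\big\}\,d\mu(y)\\
&\leq\int\sum_{s=1}^{J(y)}\min\{f(T^sy),J(y)\}\,d\mu(y)\ \leq\ CL_N(1+L_N),
\end{align*}
where the last step is \eqref{tame}. Thus $\int Z_N^2\,d\mu=O(L_N^2)$. By the Paley--Zygmund inequality $\mu(Z_N\geq L_N/2)$ is bounded away from zero, and so $\sup_NZ_N=\infty$ on a set of positive measure.
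\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{thm_main}]
The function $\lceil f\rceil$ is again tame and at most $\rho$, so we may assume that $f$ is integer-valued. Let $x$ be as in Lemma \ref{lem_bc}. By ergodicity we may also assume that the backward orbit of $x$ meets every $B_n$. For infinitely many $i$ there is an index $n_i$ with $\tau_{n_i}(T^{-i}x)>n_i+i$, that is,
\[
T^jx\notin B_{n_i}\qquad\text{for }-i<j\leq n_i .
\]
The values $j\leq0$ force $n_i\to\infty$, and the values $j\geq1$ show that $x\in E_{n_i}$. Hence $x\notin\eah(\cB)$.
\end{proof}

\section{Rotations of the circle and a proof of Theorem \ref{thm_circle}}

Let $a_k$ be the partial quotients of $\alpha$, and put $\theta_k=\|q_k\alpha\|$. For $k\geq2$ we have the standard relations
\begin{equation}\label{cf}
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad\theta_{k+1}=\theta_{k-1}-a_{k+1}\theta_k,\qquad\tfrac12\leq q_{k+1}\theta_k\leq1,
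\end{equation}
and, for $k\geq1$,
\begin{equation}\label{best}
\|h\alpha\|\geq\theta_k\qquad\text{whenever }0<h<q_{k+1}.
\end{equation}
For $k\geq2$ and $1\leq j\leq a_{k+1}$ set
\[
H=q_{k-1}+jq_k,\qquad\eta=\theta_{k-1}-(j-1)\theta_k,\qquad S_{k,j}=\big\{n:\max\{q_k,H-q_k\}\leq n<H\big\}.
\]
We call the sets $S_{k,j}$ \emph{stages}. Each has at most $q_k$ elements, and for fixed $k$ they partition the integers in $[q_k,q_{k+1})$.

We use the three gap theorem in the following form (see \cite{Sl}). If $n\in S_{k,j}$, then the component of $0$ in $\T\smallsetminus\{-\alpha,\dots,-n\alpha\}$ is the arc $\{(-1)^kt:-\theta_k<t<\eta\}$, and no component is longer. Thus $g_n=\eta+\theta_k$, and
\begin{equation}\label{gap}
\min_{1\leq h\leq n}\|(-1)^kt+h\alpha\|=\min\{\eta-t,\ \theta_k+t\}\qquad(n\in S_{k,j},\ -\theta_k<t<\eta).
\end{equation}
For $n\in S_{k,j}$ let $u_n:=\min\{\theta_k,(g_n-2\psi(n))_+\}$. The series in Theorem \ref{thm_circle} is $\sum_{n\geq q_2}u_n$.

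\subsection{The convergence case}

\begin{Proposition}\label{prop_conv}
If $\sum u_n<\infty$, then \eqref{RS} holds.
\end{Proposition}

\begin{proof}
Let $n\in S_{k,j}$ and $y\in B_n\cap E_n$. A shortest arc from $0$ to $y$ has length less than $\psi(n)$, so it contains none of $-\alpha,\dots,-n\alpha$. Hence $y=(-1)^kt$ with $|t|<\psi(n)$ and $-\theta_k<t<\eta$. By \eqref{gap},
\[
\psi(n)-\theta_k\leq t\leq\min\{\psi(n),\ \eta-\psi(n)\}.
\]
Therefore $\mu(B_n\cap E_n)\leq u_n$.

By \eqref{cf} we have $(q_k-q_{k-1})\theta_{k-1}+(q_{k+1}-q_k)\theta_k\geq(q_{k+1}-q_{k-1})\theta_k\geq1/4$, so $\sum_k(q_{k+1}-q_k)\theta_k=\infty$. As $\sum u_n<\infty$, there are infinitely many $n$ with $u_n\leq\theta_k/2$, where $q_k\leq n<q_{k+1}$. For these $n$,
\[
\mu(E_n)\leq n\big(g_n-2\psi(n)\big)_+\leq q_{k+1}\theta_k/2\leq1/2 .\qedhere
\]
\end{proof}

\subsection{A tame minorant of the overshoot}

When $a_{k+1}$ is large, one point can be covered and uncovered many times as $n$ runs from $q_k$ to $q_{k+1}$. To avoid counting it repeatedly, we follow the midpoint of the arc in \eqref{gap}, which moves by $\theta_k/2$ from one stage to the next whatever $\psi$ is. To keep different values of $k$ apart, we use only the side of the midpoint that faces away from $0$. For $n\in S_{k,j}$ define
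\[
A_n:=\Big\{(-1)^kt:\ \frac{\eta-\theta_k}{2}\leq t<\frac{\eta-\theta_k+u_n}{2}\Big\}
\ \subset\
I_{k,j}:=\Big\{(-1)^kt:\ \frac{\eta-\theta_k}{2}\leq t<\frac{\eta}{2}\Big\}.
\]
For fixed $k$ the intervals $I_{k,j}$ partition
\[
I_k:=\{(-1)^kt:\theta_{k+1}/2\leq t<\theta_{k-1}/2\},
\]
and the intervals $I_k$ are pairwise disjoint. Put $f:=\sum_{n\geq q_2}\one_{A_n}$. On $I_{k,j}$ only the indices $n\in S_{k,j}$ contribute, so
\begin{equation}\label{fq}
f\leq q_k\ \text{ on }I_k,\qquad\text{and}\qquad\int f\,d\mu=\frac12\sum_{n\geq q_2}u_n .
\end{equation}

\begin{Lemma}\label{lem_c1}
One has $f\leq\rho$.
\end{Lemma}

\begin{proof}
Let $y=(-1)^kt\in I_{k,j}$ with $f(y)>0$, and let $n$ be the least index with $y\in A_n$. Then $f(y)\leq H-n$. Applying \eqref{gap} to $H-1\in S_{k,j}$, we find
\[
\min_{1\leq h<H}\|y+h\alpha\|=\eta-t>\frac{g_n-u_n}{2}\geq\psi(n).
\]
So $\tau_n(y)\geq H$, and $\rho(y)\geq H-n$.
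\end{proof}

\begin{Lemma}\label{lem_c2}
The function $f$ is tame.
\end{Lemma}

\begin{proof}
It suffices to treat $J\geq q_2$. Choose $l$ with $q_l\leq J<q_{l+1}$, and let $f_1,f_2,f_3$ be the parts of $f$ supported on $\bigcup_{k<l}I_k$, on $I_l$, and on $\bigcup_{k>l}I_k$ respectively. Cover $\{1,\dots,J\}$ by at most $2J/q_l$ blocks of $q_l$ consecutive integers.

The function $f_1$ is a sum of fewer than $q_l$ indicators of intervals, so $\operatorname{Var}f_1\leq2q_l$. By the Denjoy--Koksma inequality \cite[VI.3]{He}, the sum of $f_1(y+s\alpha)$ over a block differs from $q_l\int f_1\,d\mu$ by at most $\operatorname{Var}f_1$. Also $f_1\leq\min\{f,J\}$ by \eqref{fq}. Hence
\[
\sum_{s=1}^Jf_1(y+s\alpha)\leq2J\int\min\{f,J\}\,d\mu+4J .
\]
The interval $I_l$ is shorter than $\theta_{l-1}$, so by \eqref{best} it is visited at most once in each block. By \eqref{fq}, $f_2$ contributes at most $2J$ to the left side of \eqref{tame}. Finally, $f_3$ vanishes outside $(-\theta_l/2,\theta_l/2)$, which by \eqref{best} is visited at most once for $1\leq s\leq J$. After truncation this contributes at most $J$.
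\end{proof}

\subsection{Proofs of Theorem \ref{thm_circle} and Corollary \ref{cor_quad}}

\begin{proof}[Proof of Theorem \ref{thm_circle}]
If $\sum u_n<\infty$, combine Proposition \ref{prop_conv} with the first half of Theorem \ref{thm_main}. If $\sum u_n=\infty$, then by \eqref{fq} and Lemmas \ref{lem_c1} and \ref{lem_c2} the second half applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_quad}]
List the stages in order as $[H_{s-1},H_s)$, and let $G_s$ be the value of $g_n$ on the $s$-th one. The partial quotients are bounded. Hence the ratios $H_s/H_{s-1}$ lie in a compact subset of $(1,\infty)$, we have $G_s\asymp1/H_s$, and $u_n\asymp(g_n-2\psi(n))_+$. The continued fraction is eventually periodic, so $H_sG_s$ differs from a periodic sequence by a term that decays exponentially in $s$. The maximum of that periodic sequence is $\kappa$.

For $n=H_s-i$ in the $s$-th stage,
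\[
n\big(g_n-2\psi(n)\big)=\delta(n)-(\kappa-H_sG_s)-iG_s .
\]
Sum over $i$. Up to terms summable in $s$, the $s$-th stage contributes $O(\delta(H_{s-1})^2)$ to $\sum u_n$, and it contributes at least a constant times $\delta(H_s)^2$ when $s$ lies in a residue class where the maximum is attained. Since $\delta$ is monotone, Cauchy condensation shows that $\sum u_n$ and $\sum\delta(n)^2/n$ converge together.
\end{proof}

\section{Badly approximable translations and a proof of Theorem \ref{thm_ba}}

In this section
\begin{equation}\label{ba}
\|q\alpha\|\geq cq^{-1/m}\qquad(q\in\N)
\end{equation}
for some small $c>0$, and implied constants depend only on $\alpha$ and the norm. By the transference theorem \cite[Chapter V, Theorem VI]{Ca1}, \eqref{ba} implies
\begin{equation}\label{cov}
R_n\ll n^{-1/m}.
\end{equation}
Given $J\in\N$, let $\epsilon=\frac c2J^{-1/m}$. The open $\epsilon$-balls about $y+\alpha,\dots,y+J\alpha$ are disjoint. So for any set $A\subset\T^m$, with $\epsilon$-neighborhood $A^\epsilon$,
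\begin{equation}\label{pack}
\#\{1\leq s\leq J:y+s\alpha\in A\}\ll J\mu(A^\epsilon).
\end{equation}
In particular, $J$ consecutive points of an orbit visit a ball of radius $O(J^{-1/m})$ only $O(1)$ times.

\subsection{Reflecting the return segments}

Assume in this subsection that $\eah(\alpha,\psi)$ is co-null. Then $\mu(E_n)\to0$, so $n\mu(B_n)\geq1/2$ and $\psi(n)\gg n^{-1/m}$ for all $n\geq n_0$, say. By \eqref{cov} there is $K\in\N$ with
\begin{equation}\label{Kn}
\tau_n(x)\leq Kn\qquad\text{for all }x\in\T^m,\ n\geq n_0 .
\end{equation}
On the other hand, $E_n\neq\varnothing$ implies $\psi(n)\leq R_n\ll n^{-1/m}$.

A point very close to $0$ could lie in $B_n\cap E_n$ for $n$ of many different orders of magnitude. We therefore remove the center of the ball, and put
\[
A_n:=\big\{y\in B_n\cap E_n:\|y\|\geq\tfrac c2(Kn)^{-1/m}\big\},\qquad w:=\sum_{n\geq n_0}\one_{A_n}.
\]
The symmetry of the targets ensures that little is lost.

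\begin{Lemma}\label{lem_b1}
For $n\geq n_0$ one has $\mu(A_n)\geq\frac12\mu(B_n\cap E_n)$.
\end{Lemma}

\begin{proof}
By \eqref{Kn}, $B_n\cap E_n$ is the disjoint union of the sets $Y_h=\{y\in B_n:\tau_n(y)=h\}$ with $n<h\leq Kn$. The measure preserving involution $\iota(y)=-y-h\alpha$ satisfies $\iota(y)+k\alpha=-(y+(h-k)\alpha)$. Since $B_n=-B_n$, it maps $Y_h$ to itself. Moreover
\[
\|y\|+\|\iota(y)\|\geq\|h\alpha\|\geq c(Kn)^{-1/m},
\]
so for each $y\in Y_h$ at least one of $y$ and $\iota(y)$ lies in $A_n$.
\end{proof}

\begin{Lemma}\label{lem_b2}
One has $w\ll\rho$, and $w$ is finite everywhere.
\end{Lemma}

\begin{proof}
Fix $y$. If $y\in A_n$, then $\|y\|\asymp\psi(n)\asymp n^{-1/m}$, which leaves finitely many $n$. For each of them, $h=\tau_n(y)$ satisfies $h\ll\|y\|^{-m}$ and $\|y+h\alpha\|\ll\|y\|$. By \eqref{pack} only $O(1)$ values of $h$ occur. The indices $n$ that give the same $h$ are all less than $h$. If $n'$ is the least of them, their number is at most $h-n'=\tau_{n'}(y)-n'\leq\rho(y)$.
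\end{proof}

\begin{Lemma}\label{lem_b3}
The function $w$ is tame.
\end{Lemma}

\begin{proof}
Fix $J$, and let $\epsilon$ be as in \eqref{pack}. The sets $A_n$ with $n>J$ all lie in the ball of radius $R_J$ about $0$. This ball is visited $O(1)$ times, so they contribute $O(J)$ to the left side of \eqref{tame}.

Now let $n_0\leq n\leq J$ and $A_n\neq\varnothing$. By \eqref{pack}, only $O(1)$ of the balls $B_n-k\alpha$ with $1\leq k\leq n$ meet $B_n$. Hence the boundary of $A_n$ lies on $O(1)$ spheres of radius $O(n^{-1/m})$, and
\[
\mu(A_n^\epsilon)\leq\mu(A_n)+O\big(J^{-1/m}n^{1/m-1}\big).
\]
By \eqref{pack} these indices contribute
\[
\ll J\sum_{n_0\leq n\leq J}\big(\mu(A_n)+J^{-1/m}n^{1/m-1}\big)\ll J\Big(1+\sum_{n_0\leq n\leq J}\mu(A_n)\Big).
\]
It remains to note that $\sum_{n_0\leq n\leq J}\one_{A_n}\leq\min\{w,J\}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_ba} and Corollary \ref{cor_ba}}

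\begin{proof}[Proof of Theorem \ref{thm_ba}]
The series in the statement is $\sum\mu(B_n\cap E_n)$. Suppose that it converges and that $\limsup n\psi(n)^m>0$. The complement of $E_n$ contains $n$ disjoint balls of radius $\min\{\psi(n),\frac c2n^{-1/m}\}$, so $\liminf\mu(E_n)<1$. By Theorem \ref{thm_main}, $\eah(\alpha,\psi)$ is co-null.

Conversely, let $\eah(\alpha,\psi)$ be co-null. We have seen that $\psi(n)\gg n^{-1/m}$ for large $n$. By Lemmas \ref{lem_b2} and \ref{lem_b3}, a small constant multiple of $w$ is a tame minorant of $\rho$. Theorem \ref{thm_main} then forces $\int w\,d\mu<\infty$, and the series converges by Lemma \ref{lem_b1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ba}]
Put $v_n=n^{1/m-1}(R_n-\psi(n))_+$. The set $E_n$ is covered by the $n$ shells $\{x:\psi(n)\leq\|x+k\alpha\|\leq R_n\}$. Each has measure $O(v_n)$, and $O(1)$ of them meet $B_n$. Thus $\mu(E_n)\ll nv_n$ and $\mu(B_n\cap E_n)\ll v_n$. If $\sum v_n<\infty$, then $\liminf nv_n=0$ and \eqref{RS} holds.

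For the second assertion, suppose that $\eah(\alpha,\psi)$ is co-null, and let $n\geq n_0$ satisfy $R_n>\psi(n)$. Then $E_n$ contains a ball $D$ of radius $R_n-\psi(n)$. By \eqref{pack} and \eqref{Kn}, $\tau_n$ takes $O(1)$ values on $D$. For each such value $h$, translation by $(h-n-1)\alpha$ maps $\{\tau_n=h\}$ into $U_n$. Hence $(R_n-\psi(n))^m\ll\mu(U_n)$, which is summable by \eqref{Un} and Theorem \ref{thm_ba}.
\end{proof}

\section{Typical translations and a proof of Theorem \ref{thm_typ}}

Let $m\geq2$, and fix $c=1/(4m+4)$ and $\delta=c/10$. We repeatedly use the following fact: if $k,k'\in\Z^m$ are not parallel and $x$ is uniformly distributed in $\T^m$, then $k\cdot x$ and $k'\cdot x$ are independent and uniformly distributed in $\T$.

\subsection{Diophantine properties of almost every vector}

\begin{Lemma}\label{lem_ae}
Almost every $\alpha$ has the following properties.
\begin{enumerate}
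\item[(i)] $\omega_\xi\geq|k|^{-m-1}$ for all but finitely many $\xi=(k,l)\in\cP$.
\item[(ii)] For all large $j$ and $Q=\exp(2^j)$, some $\xi\in\cP$ has $Q^{1/2}\leq|k|\leq Q$ and $|k|^m\omega_\xi\leq(\log Q)^{\delta-1}$.
\item[(iii)] If $\cP'$ is the set of $\xi\in\cP$ with $|k|\geq3$ and $|k|^m\omega_\xi\leq(\log|k|)^{2\delta-1}$, then $\sum_{\xi\in\cP'}(\log|k|)^{-3\delta}<\infty$.
\item[(iv)] For all large $n$, any two vectors $(k,l)\in\Z^{m+1}$ with
\[
|k|\leq(\log n)^c\big(n(\log n)^{2\delta-1}\big)^{1/m},\qquad|k\cdot\alpha-l|\leq2(\log n)^c/n
\]
are linearly dependent.
\item[(v)] For every $C$, once finitely many elements are removed from $\{\xi\in\cP:|k|^m\omega_\xi\leq C\}$, no two of those remaining have parallel components $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Property (i) follows from the Borel--Cantelli lemma. The sum in (iii) has expectation $\ll\sum_{|k|\geq3}|k|^{-m}(\log|k|)^{-1-\delta}<\infty$.

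For (ii), consider the events $\dist(k\cdot\alpha,\Z)\leq|k|^{-m}(\log Q)^{\delta-1}$, where $k$ runs over the primitive vectors in the given range, taken up to sign. They are pairwise independent, and the sum of their probabilities is $\gg(\log Q)^\delta$. By Chebyshev's inequality, the probability that none occurs is $O(2^{-\delta j})$, which is summable.

Next, let $(ak_0,l)$ and $(a'k_0,l')$ be linearly independent integer vectors, with $k_0$ primitive. Writing $\omega=ak_0\cdot\alpha-l$ and $\omega'=a'k_0\cdot\alpha-l'$, we have
\begin{equation}\label{det}
1\leq|al'-a'l|=|a'\omega-a\omega'| .
\end{equation}

For $2^t\leq n<2^{t+1}$, the vectors in (iv) satisfy $|k|\leq Q_t$ and $|k\cdot\alpha-l|\leq\epsilon_t$, where $Q_t^m\epsilon_t\ll t^{2\delta-3/4}$ and $Q_t\epsilon_t\to0$. By \eqref{det}, for large $t$ two independent such vectors cannot have parallel $k$. The probability that there are two with non-parallel $k$ is $\ll(Q_t^m\epsilon_t)^2\ll t^{4\delta-3/2}$, which is summable. This proves (iv).

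For (v) we may take $C\in\N$. The sum of $|k|^{-m}$ over all $k=ak_0$ with $k_0$ primitive and $|a|\geq|k_0|^m/(2C)$ converges, because $m\geq2$. So almost surely only finitely many elements of the set in (v) have $k$ of this form; remove them. If two elements have parallel $k$, with $|a|\leq|a'|$, then \eqref{det} gives $1\leq2C|a'|\,|k_0|^{-m}$. So one of the two has been removed.
\end{proof}

From now on $\alpha$ has these properties and $\psi$ is regular. For $\xi=(k,l)\in\cP$ we abbreviate $\omega=\omega_\xi$ and put
\[
e(n):=1-n\omega-2|k|\psi(n),\qquad c_n:=\frac{1-(n+1)\omega}{2},\qquad N_\xi:=\#\{n:e(n)\geq0\}.
\]
The series \eqref{slab} is $\sum\omega_\xi N_\xi$, and each of its terms is at most $1$.

\subsection{The divergence case}

\begin{Proposition}\label{prop_t1}
If $\sum\omega_\xi N_\xi=\infty$, then $\eah(\alpha,\psi)$ is null.
\end{Proposition}

\begin{proof}
Let $F_\xi$ be the set of $x$ such that $\dist(k\cdot x-c_n,\Z)<\omega/4$ for some $n$ with $e(n)\geq0$. The numbers $c_n$ are spaced $\omega/2$ apart, and $n\leq1/\omega$, so $\mu(F_\xi)=\omega N_\xi/2$.

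For such $x$ and $n$, and for $1\leq q\leq n$, the point $k\cdot(x+q\alpha)\in\T$ lies within $n\omega/2$ of $1/2$. Hence
\[
|k|\,\|x+q\alpha\|\geq(1-n\omega)/2\geq|k|\psi(n),
\]
and $x\in E_n$. Here $\psi(n)\leq1/(2|k|)$, so $n\to\infty$ as $|k|\to\infty$. Therefore $\limsup F_\xi\subset\limsup E_n$.

If $N_\xi>0$, then $|k|^m\omega\leq\sup_n1/(n\psi(n)^m)<\infty$. By Lemma \ref{lem_ae}(v), the sets $F_\xi$ are pairwise independent after finitely many are discarded. The Borel--Cantelli lemma for pairwise independent events gives $\mu(\limsup F_\xi)=1$.
\end{proof}

\subsection{The convergence case}

We use the transference theorem of Khintchine and Mahler \cite[Chapter XI, \S3]{Ca2}. It provides a constant $C_0=C_0(m)$ such that, for any lattice in a normed space of dimension at most $m+1$, the covering radius times the least dual norm of a non-zero dual vector is at most $C_0$. We apply it to
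\begin{equation}\label{lattice}
\Lambda_\alpha:=\{(q\alpha+p,q):p\in\Z^m,\ q\in\Z\}.
\end{equation}
The dual lattice consists of the functionals $(y,s)\mapsto k\cdot y-(k\cdot\alpha-l)s$, which we identify with the vectors $\xi=(k,l)\in\Z^{m+1}$. For $\xi\in\cP'$ put $\eta=\eta_\xi:=2C_0(\log|k|)^{-c}$.

\begin{Lemma}\label{lem_t2}
If $\sum\omega_\xi N_\xi<\infty$, then $n\psi(n)^m\gg(\log n)^{1-\delta}$ for large $n$.
\end{Lemma}

\begin{proof}
Take $Q$ large and $\xi$ as in Lemma \ref{lem_ae}(ii). Then $\omega N_\xi\leq1/8$, so $e(n)<0$ for some integer $n\in[1/(4\omega),1/(2\omega)]$. For this $n$ we have $|k|\psi(n)>1/4$, whence
\[
n\psi(n)^m\gg(|k|^m\omega)^{-1}\geq(\log Q)^{1-\delta}.
\]
Also $n\leq Q^{m+1}$ by Lemma \ref{lem_ae}(i). As $n\psi(n)^m$ is non-decreasing, the claim holds on $[Q^{m+1},Q^{2m+2}]$. These intervals cover all large integers.
\end{proof}

\begin{Lemma}\label{lem_t3}
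Suppose that $\sum\omega_\xi N_\xi<\infty$. For every large $n$ with $E_n\neq\varnothing$ there is $\xi\in\cP'$ with $\omega_\xi\leq2C_0/n$ such that
\[
E_n\subset\{x:\dist(k\cdot x-c_n,\Z)\leq e(n)/2+\eta\}.
\]
\end{Lemma}

\begin{proof}
Give $\R^{m+1}$ the norm $\max\{\|y\|/\psi(n),2|s|/n\}$. The dual norm of $\xi$ is
\[
w(\xi)=|k|\psi(n)+n|k\cdot\alpha-l|/2 .
\]
A point $x$ lies in $E_n$ exactly when $z=(-x,(n+1)/2)$ is at distance at least $1$ from $\Lambda_\alpha$. So a shortest non-zero dual vector $\xi$ has $w(\xi)\leq C_0$. It is primitive, and for large $n$ we may choose its sign so that $\xi\in\cP$. Since $\omega\leq2C_0/n$, the size of $k$ tends to infinity with $n$. By Lemma \ref{lem_t2}, $|k|\leq n$ and $|k|^m\omega\ll(\log n)^{\delta-1}$. Hence $\xi\in\cP'$.

Put $W=(\log n)^c$. By Lemmas \ref{lem_t2} and \ref{lem_ae}(iv), every dual vector $\xi'\notin\Z\xi$ has $w(\xi')>W$. The restriction of $\xi'$ to $\ker\xi$ therefore has norm
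\[
\min_{t\in\R}w(\xi'+t\xi)\geq W-C_0/2\geq W/2 .
\]
These restrictions are the non-zero dual vectors of the lattice $\Lambda_\alpha\cap\ker\xi$. So this lattice has covering radius at most $2C_0/W\leq\eta$ in $\ker\xi$. As $\xi$ is primitive, every point of $\xi^{-1}(\Z)$ lies within $\eta$ of $\Lambda_\alpha$.

The distance from $z$ to $\xi^{-1}(\Z)$ is $\dist(\xi(z),\Z)/w(\xi)$. For $x\in E_n$ we obtain $\dist(\xi(z),\Z)\geq(1-\eta)w(\xi)$. For large $n$ we have $\eta\leq1/2$, so $w(\xi)\leq1$ and
\[
\dist\big(k\cdot x+(n+1)\omega/2,\ \Z\big)\geq w(\xi)-\eta=\tfrac12-\tfrac12e(n)-\eta .
\]
This is the stated inclusion.
\end{proof}

\begin{Lemma}\label{lem_t4}
For $\xi\in\cP'$ with $|k|$ large, $\omega\cdot\#\{n:-2\eta\leq e(n)<0\}\ll\eta^{1/3}$.
\end{Lemma}

\begin{proof}
Note that $\omega\ll\eta$. The indices $n$ in question satisfy $n\omega\leq1+2\eta$, so $O(\eta^{1/3}/\omega)$ of them have $1-n\omega<\eta^{1/3}$. The others satisfy $0\leq a(n)\leq2\eta^{2/3}$, where
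\[
a(n):=\log\big(2|k|\psi(n)\big)-\log(1-n\omega).
\]
They also satisfy $|k|\psi(n)\leq1$, so they lie in the range where $\log\psi$ is convex. There the second differences of $a$ are at least $\omega^2$. Thus $a$ has at most two intervals of monotonicity, and on each it changes by at least $\omega^2j(j-1)/2$ in $j$ steps. This leaves $O(\eta^{1/3}/\omega)$ values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_typ}]
By Proposition \ref{prop_t1} we may assume that \eqref{slab} holds. For $\xi\in\cP'$ consider the possibly empty intervals
\begin{align*}
J_n&:=\{t\in\R:|t-c_n|\leq e(n)/2+\eta\}\\
&\phantom{:}=\big[\,|k|\psi(n)-\tfrac12\omega-\eta,\ \ 1-(n+\tfrac12)\omega-|k|\psi(n)+\eta\,\big],
\end{align*}
and let $G_\xi$ be the set of $x$ with $k\cdot x\in\bigcup_nJ_n+\Z$. From $n$ to $n+1$ the left endpoint does not increase, and the right endpoint decreases by at most $\omega$. So $J_n\smallsetminus J_{n+1}$ has length at most $\omega$. Since $J_n$ is empty for large $n$, Lemma \ref{lem_t4} gives
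\[
\mu(G_\xi)\leq\omega\cdot\#\{n:e(n)\geq-2\eta\}\leq\omega N_\xi+O\big((\log|k|)^{-c/3}\big).
\]
As $c/3>3\delta$, this is summable over $\cP'$ by Lemma \ref{lem_ae}(iii). Hence almost every $x$ lies in only finitely many $G_\xi$. By Lemma \ref{lem_t3}, such an $x$ lies in only finitely many $E_n$.
\end{proof}

\section{Failure of the Robbins--Siegmund test and a proof of Theorem \ref{thm_fail}}

Here $m\geq2$ and the targets are cubes. We build a lattice for which one thin set of points is uncovered again and again, and then copy its behavior at infinitely many scales of a typical translation.

For a unimodular lattice $\Lambda\subset\R^m\times\R$, let $\nu$ be the Haar probability measure on $\R^{m+1}/\Lambda$, and put
\[
\cE_\Lambda(r,t):=\big\{z\in\R^{m+1}/\Lambda:(z+\Lambda)\cap\big((-r,r)^m\times(0,t]\big)=\varnothing\big\}.
\]
Given $r_1>\dots>r_\ell>0$ and $0<t_1<\dots<t_{\ell+1}$, define
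\[
P:=\nu\Big(\bigcup_{i=1}^\ell\cE_\Lambda(r_i,t_i)\Big),\qquad
S:=\sum_{i=1}^\ell\Big(\nu\big(\cE_\Lambda(r_i,t_i)\big)-\nu\big(\cE_\Lambda(r_i,t_{i+1})\big)\Big).
\]
Both quantities depend continuously on $\Lambda$, the $r_i$ and the $t_i$. This follows by dominated convergence, since almost no grid $z+\Lambda$ meets the boundary of a given box.

\subsection{A model lattice}

For $k\in\N$ let $\lambda_k=2^{5^{k+1}}$, so that $\lambda_{k+1}=\lambda_k^5$. Put
\[
\beta=\sum_k\frac1{\lambda_k},\qquad\gamma=\sum_k\frac1{16\lambda_k^2},\qquad
\Lambda_*=\{(a,\ b+a_1\gamma+a_2\beta):a\in\Z^m,\ b\in\Z\}.
\]

\begin{Lemma}\label{lem_model}
For all $K\in\N$ and $\epsilon\in(0,1/2)$ one can choose $\ell$, $(r_i)$ and $(t_i)$ so that $\Lambda_*$ has $P\leq2\epsilon$ and $S\geq K\epsilon/10$.
\end{Lemma}

\begin{proof}
Fix $k$ and write $\lambda=\lambda_k$. Then $\beta$ is within $\lambda^{-4}$ of a reduced fraction with denominator $\lambda$, and the fractional part $\varphi$ of $\lambda\gamma$ lies in $[1/(16\lambda),1/(10\lambda)]$. Set $\eta=4\lambda^{-3}$ and
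\[
r(R)=R-\epsilon,\qquad t(R)=\frac{1-(2R-1)\varphi}{\lambda}+2\eta .
\]
Let $R\in[\lambda,2\lambda]$ be an integer, and let $z$ be uniformly distributed in the fundamental domain $[0,1)^{m+1}$.

Consider the points of $z+\Lambda_*$ lying over the cube $(-r(R),r(R))^m$. For these points each $a_i$ runs over $2R$ consecutive integers, or over $2R-1$ if $\dist(z_i,\Z)\leq\epsilon$. In particular $a_2$ takes at most $4\lambda$ values and covers all residues modulo $\lambda$. If $a_1$ takes $N$ values, then the set $\Sigma$ of last coordinates of these points is within Hausdorff distance $\eta$ of a translate of
\[
\lambda^{-1}\big(\Z+\{0,\varphi,\dots,(N-1)\varphi\}\big).
\]
Since $N\varphi\leq2/5$, the longest gaps of the latter set have length $(1-(N-1)\varphi)/\lambda$, and there is one in each period $1/\lambda$.

If $N=2R$, no gap of $\Sigma$ is longer than $t(R)$. If $N=2R-1$, no gap is longer than $t(R-1)$, and each period contains a gap of length at least $t(R)+\varphi/\lambda-4\eta$. Changing the last coordinate of $z$ translates $\Sigma$. It follows that
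\begin{gather*}
\cE_{\Lambda_*}(r(R),t(R))\subset\{z:\dist(z_1,\Z)\leq\epsilon\},\qquad\cE_{\Lambda_*}(r(R),t(R-1))=\varnothing,\\
\nu\big(\cE_{\Lambda_*}(r(R),t(R))\big)\geq2\epsilon(\varphi-4\lambda\eta)\geq\frac{\epsilon}{10\lambda}.
\end{gather*}

Now list the pairs $(r(R),t(R))$ for $k=K,K-1,\dots,1$ and, for each $k$, for $R=2\lambda_k,2\lambda_k-1,\dots,\lambda_k$. Call them $(r_i,t_i)$, and set $t_{\ell+1}=1$. The numbers $t(R)$ and $t(R-1)$ belonging to $k$ lie in $[3/(5\lambda_k),2/\lambda_k]$. Hence $r_i$ decreases, $t_i$ increases, and every $\cE_{\Lambda_*}(r_i,t_{i+1})$ is empty. So $P\leq2\epsilon$, and each $k$ contributes at least $\epsilon/10$ to $S$.
\end{proof}

\subsection{Transfer to a typical translation}

\begin{proof}[Proof of Theorem \ref{thm_fail}]
Let $\Lambda_\alpha$ be as in \eqref{lattice}, and let $d_u=\operatorname{diag}(e^u,\dots,e^u,e^{-mu})$. If $\alpha$ has an absolutely continuous distribution, then $d_u\Lambda_\alpha$ equidistributes in the space of unimodular lattices as $u\to\infty$ \cite[Theorem 2.2]{KWe}. So the set of $\alpha$ whose trajectory avoids a given non-empty open set from a given time on is null. Consequently, for almost every $\alpha$, we have $d_u\Lambda_\alpha\to\Lambda_*$ along some sequence $u\to\infty$. Fix such an $\alpha$.

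Put $E(r,n)=\{x\in\T^m:\|x+q\alpha\|\geq r\text{ for }1\leq q\leq n\}$. In the fundamental domain $\T^m\times(-1,0]$ one has $\cE_{\Lambda_\alpha}(r,n)=E(r,n)\times(-1,0]$ for $n\in\N$. Moreover, $d_u$ carries this set to $\cE_{d_u\Lambda_\alpha}(e^ur,e^{-mu}n)$.

For $j=1,2,\dots$ apply Lemma \ref{lem_model} with $K=j$ and $\epsilon=1/(4j^2)$, and set
\[
r_{j,i}=e^{-u_j}r_i,\qquad n_{j,i}=\lfloor e^{mu_j}t_i\rfloor .
\]
Take $u_j$ far enough along the sequence above. Then the $r_{j,i}$ decrease to zero and the $n_{j,i}$ increase strictly, in the lexicographic order of $(j,i)$. By the continuity of $P$ and $S$ we may also arrange that
\begin{gather}
\mu\Big(\bigcup_iE(r_{j,i},n_{j,i})\Big)\leq\frac1{j^2},\label{P}\\
\sum_i\Big(\mu\big(E(r_{j,i},n_{j,i})\big)-\mu\big(E(r_{j,i},n_{j,i+1})\big)\Big)\geq\frac1{50j}.\label{S}
\end{gather}

Let $\psi$ be the step function that starts at $r_{1,1}$, drops to $r_{j,i}$ at time $n_{j,i}$, and is constant between these drops. While $\psi(n)=r_{j,i}$ and $n\geq n_{j,i}$, we have $E_n\subset E(r_{j,i},n_{j,i})$. By \eqref{P} and the Borel--Cantelli lemma, $\eah(\alpha,\psi)$ is co-null. On the other hand, by \eqref{Un}, the sum of $\mu(B_n\cap E_n)$ over $n_{j,i}\leq n<n_{j,i+1}$ is the $i$-th term of \eqref{S}. So $\sum_n\mu(B_n\cap E_n)\geq\sum_j1/(50j)=\infty$.
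\end{proof}

\section{Further directions and open questions}

In dimension at least two, Theorems \ref{thm_ba} and \ref{thm_typ} describe opposite situations. In the first, an uncovered region is cut out locally by boundedly many balls. In the second, it is essentially a slab on which one character is nearly constant or confined to an arc.

\begin{Question}
For $m\geq2$, is there an explicit criterion that covers every translation and every non-increasing $\psi$? For which $\alpha$ is \eqref{RS} necessary for all $\psi$?
\end{Question}

Both Lemma \ref{lem_b1} and the choice of the intervals $A_n$ on the circle use that the targets are symmetric about a common center. Theorem \ref{thm_main} uses that all the orbit segments begin at the same time.

\begin{Question}
What replaces Theorem \ref{thm_circle} for arbitrary nested intervals? What replaces Theorem \ref{thm_ba} for the $\Z^n$-action defined by a badly approximable $m\times n$ matrix, with the symmetric windows of \cite{KWa}?
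\end{Question}

\begin{thebibliography}{HKKP}
\small

\bibitem[BN]{BN} O. Barndorff-Nielsen, \emph{On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables}, Math. Scand. \textbf{9} (1961), 383--394.

\bibitem[Ca1]{Ca1} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem[Ca2]{Ca2} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1971.

\bibitem[FK]{FK} M. Fuchs and D. H. Kim, \emph{On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation}, Acta Arith. \textbf{173} (2016), 41--57.

\bibitem[GL]{GL} R. L. Graham and J. H. van Lint, \emph{On the distribution of $n\theta$ modulo 1}, Canad. J. Math. \textbf{20} (1968), 1020--1024.

\bibitem[He]{He} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

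\bibitem[HKKP]{HKKP} M. Holland, M. Kirsebom, P. Kunde and T. Persson, \emph{Dichotomy results for eventually always hitting time statistics and almost sure growth of extremes}, arXiv:2109.06314.

\bibitem[Ke]{Ke} D. Kelmer, \emph{Shrinking targets for discrete time flows on hyperbolic manifolds}, Geom. Funct. Anal. \textbf{27} (2017), 1257--1287.

\bibitem[KY]{KY} D. Kelmer and S. Yu, \emph{Shrinking targets problems for flows on homogeneous spaces}, arXiv:1708.08953.

\bibitem[KL]{KL} D. H. Kim and L. Liao, \emph{Dirichlet uniformly well-approximated numbers}, arXiv:1508.00520.

\bibitem[KN]{KN} T. Kim and V. Neckrasov, \emph{Twisted Diophantine approximation II: Uniform theory}, arXiv:2609.36412; see also arXiv:2611.05824.

\bibitem[KKP]{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{Shrinking targets and eventually always hitting points for interval maps}, Nonlinearity \textbf{33} (2020), 892--914.

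\bibitem[Kl]{Kl} M. J. Klass, \emph{The Robbins--Siegmund series criterion for partial maxima}, Ann. Probab. \textbf{13} (1985), 1369--1370.

\bibitem[KKR]{KKR} D. Kleinbock, I. Konstantoulas and F. K. Richter, \emph{Zero--one laws for eventually always hitting points in rapidly mixing systems}, arXiv preprint, April 2019; revised version.

\bibitem[KWa]{KWa} D. Kleinbock and N. Wadleigh, \emph{An inhomogeneous Dirichlet theorem via shrinking targets}, Compos. Math. \textbf{155} (2019), 1402--1423.

\bibitem[KWe]{KWe} D. Kleinbock and B. Weiss, \emph{Dirichlet's theorem on Diophantine approximation and homogeneous flows}, J. Mod. Dyn. \textbf{2} (2008), 43--62.

\bibitem[Ku]{Ku} J. Kurzweil, \emph{On the metric theory of inhomogeneous diophantine approximations}, Studia Math. \textbf{15} (1955), 84--112.

\bibitem[MN]{MN} N. Moshchevitin and V. Neckrasov, \emph{Metric theory of inhomogeneous Diophantine approximations with a fixed matrix}, preprint, 2025.

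\bibitem[Sl]{Sl} N. B. Slater, \emph{Gaps and steps for the sequence $n\theta$ mod 1}, Proc. Cambridge Philos. Soc. \textbf{63} (1967), 1115--1123.

\end{thebibliography}

\end{document}
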